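\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\Ha}{\mathfrak{H}_N}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Harish-Chandra modules over Hamiltonian Lie algebras]{Classification of irreducible Harish-Chandra modules over Hamiltonian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible modules with finite-dimensional weight spaces over the Lie algebra of Hamiltonian vector fields on a torus of any even dimension. The cuspidal ones are quotients of Shen-Larsson modules. All the others are of highest weight type, and we list their tops. No action of the algebra of functions is assumed.
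\end{abstract}
\maketitle

\section{Introduction}

A basic problem for a Lie algebra of Cartan type is to find its irreducible Harish-Chandra modules, that is, the irreducible weight modules with finite-dimensional weight spaces. Such a module is called cuspidal if these dimensions are bounded. The problem was solved by Mathieu \cite{M} for the Virasoro algebra, and by Billig and Futorny \cite{BF}, building on \cite{MZ}, for the algebra of all vector fields on a torus. For divergence-zero vector fields, a classification is available when the algebra is extended by functions which act nontrivially \cite{Mu}.

Let $\Ha$ be the Hamiltonian Lie algebra of a torus of dimension $N=2n$. Futorny and Tantubay \cite{FT} determined when the Shen-Larsson module $F^{\alpha,\beta}(V)$ attached to an irreducible $\spn_N$-module $V$ is irreducible. Eswara Rao and Pal \cite{RP} obtained this criterion independently and described the submodules in the reducible cases. Modules with a compatible action of Laurent polynomials were classified in \cite{JL} for $N=2$ and in \cite{T} for all $N$. For $N=2$, Lin and Su \cite{LS} determined the irreducible Harish-Chandra modules which are not cuspidal; see also \cite{LTW}. The general classification is mentioned as an open problem in \cite{R}. To our knowledge the cuspidal case has remained open even for $N=2$, where it was conjectured in \cite{JL} that the reduction used in \cite{BF} cannot be carried out.

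In this paper we solve the problem for every $N$. In particular, we prove a converse to the theorem of \cite{FT}: the Shen-Larsson functor accounts for all irreducible cuspidal modules. Let $V(\delta_1),\dots,V(\delta_n)$ be the fundamental $\spn_N$-modules and let $V(\delta_0)=\C$. The submodules $E_k^{\alpha,\beta}\subset F^{\alpha,\beta}(V(\delta_k))$ and the modules $L_e(X)$ are defined in Section~\ref{s2}.

\medskip
\noindent{\bf Main Theorem.} {\it Up to isomorphism, the irreducible Harish-Chandra $\Ha$-modules are exactly the following, where $\alpha,\beta\in\C^N$:
\begin{itemize}
\item[(i)] the one-dimensional modules;
\item[(ii)] $F^{\alpha,\beta}(V)$, where $V$ is a finite-dimensional irreducible $\spn_N$-module and $V\ncong V(\delta_k)$ for $0\le k\le n$;
\item[(iii)] $E_k^{\alpha,\beta}$, where $1\le k\le n$;
\item[(iv)] $L_e(X)$, where $e\in\Z^N$ is primitive and $X$ is one of the modules {\rm(a)--(c)} of Section~\ref{tops}.
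\end{itemize}
The cuspidal ones are those in {\rm(i)--(iii)}.}
\medskip

The isomorphisms among these modules are described in Propositions~\ref{iso} and~\ref{finite}. The module $F^{\alpha,\beta}(\C)$ with $\alpha\notin\Z^N$ appears in the list as $E_1^{\alpha,\beta}$.

We use the $A$-cover introduced in \cite{BF}. It requires quadratic identities, which in \cite{BF} come from Virasoro subalgebras. The main new step is to derive such identities from the spectrum of an abelian subalgebra of $\Ha$ (Lemmas~\ref{char}--\ref{line}).

\section{Hamiltonian Lie algebra}\label{s2}

All vector spaces are over $\C$ unless stated otherwise. Put $\Gamma=\Z^N$. For a sublattice $\Lambda\subset\Gamma$ let $\Lambda_\C$ be its complex span and let $A_\Lambda=\bigoplus_{s\in\Lambda}\C t^s$ be its group algebra. We write $A_N=A_\Gamma$.

\subsection{Symplectic Lie algebra}
For a column vector $r\in\C^N$ set
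\[
\bar r=(r_{n+1},\dots,r_{2n},-r_1,\dots,-r_n)^t,\qquad \omega(r,s)=\bar r^{\,t}s,\qquad \rho(r)=r\bar r^{\,t}.
\]
The form $\omega$ is symplectic and is unimodular on $\Gamma$. We have $\rho(r)u=\omega(r,u)r$. The map $r^2\mapsto\rho(r)$ identifies $S^2\C^N$ with $\spn_N$, and
\begin{equation}\label{sp}
[\rho(r),\rho(s)]=\omega(r,s)\bigl(\rho(r+s)-\rho(r)-\rho(s)\bigr).
\end{equation}
In the usual notation, $\delta_k=\epsilon_1+\dots+\epsilon_k$.

\subsection{The algebra $\Ha$ and its weight modules}
The algebra $\Ha$ has a basis consisting of the $\hh_r$, $0\ne r\in\Gamma$, and the degree derivations $d_1,\dots,d_N$. With the convention $\hh_0=0$, the brackets are
\begin{equation}\label{br}
[\hh_r,\hh_s]=\omega(r,s)\hh_{r+s},\qquad [d_i,\hh_r]=r_i\hh_r,\qquad [d_i,d_j]=0.
\end{equation}
Let $\Ha'$ be the span of the $\hh_r$. Expanding $(\operatorname{ad}\hh_a)^j\hh_{r-ja}$ gives
\begin{equation}\label{ad}
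\omega(a,r)^j\hh_r=\sum_{i=0}^j(-1)^{j-i}\binom ji\hh_a^i\,\hh_{r-ja}\,\hh_a^{j-i}.
\end{equation}

\begin{lemma}\label{gen}
Let $a,r\in\Gamma$ be nonzero. Then $\hh_r$ is a multiple of $[\hh_b,\hh_{r-b}]$ for some $b\in\Gamma$ with $\omega(a,b)\ne0$ and $\omega(a,r-b)\ne0$.
\end{lemma}
\begin{proof}
Choose $b$ outside the three affine hyperplanes $\omega(b,r)=0$, $\omega(a,b)=0$ and $\omega(a,r-b)=0$.
\end{proof}

An irreducible weight module has the form $M=\bigoplus_{s\in\Gamma}M_s$, where $d_i$ acts on $M_s$ by $s_i+\beta_i$ for a fixed $\beta\in\C^N$. Its support is the set of $s$ with $M_s\neq0$. We call $M$ \emph{trivial} if $\Ha'M=0$; in this case $\dim M=1$. If $M$ is nontrivial, then $\Ha'M=M$ and no nonzero vector is killed by $\Ha'$. We use the same terminology for the subalgebras $\mathfrak H_e^0$ below.

\subsection{Shen-Larsson functor}
For an $\spn_N$-module $V$ and $\alpha,\beta\in\C^N$, the module $F^{\alpha,\beta}(V)$ is the space $V\otimes A_N$ with the action
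\begin{equation}\label{SL}
\begin{aligned}
\hh_r(v\otimes t^s)&=\bigl(\omega(r,s+\alpha)+\rho(r)\bigr)v\otimes t^{r+s},\\
d_i(v\otimes t^s)&=(s_i+\beta_i)\,v\otimes t^s.
\end{aligned}
\end{equation}
For $1\le k\le n$ put
\[
E_k^{\alpha,\beta}=\bigoplus_{s\in\Gamma}\rho(s+\alpha)V(\delta_k)\otimes t^s .
\]
This is the minimal submodule of \cite{RP}; see also Section~\ref{s5}.

\subsection{Modules of highest weight type}\label{tops}
Let $e\in\Gamma$ be primitive and let $\Gamma_e=\{r\in\Gamma:\omega(e,r)=0\}$. The sign of $\omega(e,r)$ defines a decomposition $\Ha=\mathfrak H_e^-\oplus\mathfrak H_e^0\oplus\mathfrak H_e^+$, where $\mathfrak H_e^0$ is spanned by the $d_i$ and the $\hh_r$ with $r\in\Gamma_e$. Given an irreducible weight $\mathfrak H_e^0$-module $X$, let $\mathfrak H_e^+$ act on it by zero and induce to $\Ha$. The induced module has a unique irreducible quotient $L_e(X)$. We call $X$ its \emph{top}.

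Suppose that $N\ge4$. For $r\in(\Gamma_e)_\C$ the operator $\rho(r)$ acts on the symplectic space $(\Gamma_e)_\C/\C e$. It thus gives an element of $\spn_{N-2}$, again denoted by $\rho(r)$. For a finite-dimensional irreducible $\spn_{N-2}$-module $V$ and $\alpha,\beta\in\C^N$, formulas \eqref{SL} with $r,s\in\Gamma_e$ define an $\mathfrak H_e^0$-module $F_e^{\alpha,\beta}(V)=V\otimes A_{\Gamma_e}$.

A function on $\Z$ is \emph{exp-polynomial} if it is a finite sum $\sum_\lambda p_\lambda(k)\lambda^k$ with $\lambda\in\C^*$ and polynomials $p_\lambda$. Such an expression is unique. The tops in the Main Theorem are the following.
\begin{itemize}
\item[(a)] $N\ge4$ and $X=F_e^{\alpha,\beta}(V)$, where either $\omega(e,\alpha)\ne0$, or $V\ncong V(\delta_k)$ for $0\le k\le n-1$.
\item[(b)] $N\ge4$ and $X=\bigoplus_{s\in\Gamma_e}\rho(s+\alpha)V(\delta_k)\otimes t^s\subset F_e^{\alpha,\beta}(V(\delta_k))$, where $\omega(e,\alpha)=0$ and $1\le k\le n-1$.
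\item[(c)] $N=2$ and $X=\C[t^{\pm pe}]$, where $\hh_{ke}$ acts by $\phi(k)t^{ke}$ and $d_it^s=(s_i+\beta_i)t^s$. Here $\phi:\Z\to\C$ is nonzero, $\phi(0)=0$, the function $k\phi(k)$ is exp-polynomial, and $p\Z$ is the group generated by the support of $\phi$.
\end{itemize}

The classification rests on two theorems, which are proved in the next two sections.

\begin{theorem}\label{thmA}
Let $M$ be an irreducible Harish-Chandra $\Ha$-module which is not cuspidal. Then $M\cong L_e(X)$ for some primitive $e$ and some nontrivial $X$. Moreover, $\dim M_s$ is bounded on each coset of $\Gamma_e$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $M$ be a nontrivial irreducible Harish-Chandra $\Ha$-module.
\begin{enumerate}
\item If $M$ is cuspidal, then it is a quotient of some $F^{\alpha,\beta}(V)$ with $V$ finite-dimensional and irreducible.
\item If $M$ is not cuspidal and $N\ge4$, then the top $X$ in Theorem~\ref{thmA} is a quotient of some $F_e^{\alpha,\beta}(V)$.
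\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thmA}}\label{s3}

For $v\in M$ let $K(v)$ be the set of $\xi\in\R^N$ with the following property: whenever $r_i\in\Gamma$, $\tau_i\to+\infty$ and $r_i/\tau_i\to\xi$, we have $\hh_{r_i}v=0$ for all large $i$. This set is stable under positive scalars. Its complement is closed by a diagonal argument.

For fixed $\xi$, the set $\{v:\xi\in K(v)\}$ is a submodule by \eqref{br}. Hence $K=K(v)$ is the same for all $v\ne0$. Since $M$ is nontrivial, constant sequences show that $0\notin K$.

\medskip
{\bf Claim 1.} \emph{The cone $K$ is convex and contains a point $a\in\Gamma$.}

{\bf Proof.} Let $\xi,\xi'\in K$ and $r_i/\tau_i\to\xi+\xi'$, where we may assume $r_i\neq0$. Choose $a_i\in\Gamma$ at bounded distance from $\tau_i\xi$ with $\omega(a_i,r_i)\ne0$. For large $i$ both $\hh_{a_i}$ and $\hh_{r_i-a_i}$ kill $v$, and hence so does $\hh_{r_i}$. Thus $\xi+\xi'\in K$.

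To find $a$ we begin with a standard dimension count (cf. \cite{M,S}). Let $\|\cdot\|$ be the maximum norm and let $Q=\{b\in\Gamma:\|b\|\le2\}$. As $M$ is not cuspidal, there is $a\in\Gamma$ with $\dim M_{-a}>\sum_{b\in Q}\dim M_b$. So some nonzero $v\in M_{-a}$ is killed by all $\hh_{a+b}$, $b\in Q$.

We show by induction on $k\ge1$ that $\hh_rv=0$ whenever $\|r-ka\|\le k$. This holds for $k=1$. Let $r\ne0$ and $\|r-(k+1)a\|\le k+1$. The elements $b\in Q$ with $\|r-(k+1)a-b\|\le k$ form a box with at least two points on each side. So one of them satisfies $\omega(a+b,r)\ne0$. Then $\hh_r$ is a multiple of $[\hh_{a+b},\hh_{r-a-b}]$, which kills $v$. This completes the induction, and taking $k=\lfloor\tau_i\rfloor$ gives $a\in K$.

\medskip
By Claim 1 there is a real linear form $\ell$ which is positive on $K$.

\medskip
{\bf Claim 2.} \emph{If $\ell(b)<0$, then $\hh_b$ is injective on $M$.}

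{\bf Proof.} Suppose that $\hh_bv=0$ with $v\ne0$. Since $K$ is open, there is $\xi\in K$ with $\omega(b,\xi)\ne0$. Let $\theta>0$ and $r_i/\tau_i\to\xi+\theta b$, and put $j_i=\lfloor\theta\tau_i\rfloor$. For large $i$ we have $\omega(b,r_i)\ne0$ and $\hh_{r_i-j_ib}v=0$, so $\hh_{r_i}v=0$ by \eqref{ad}. Thus $\xi+\theta b\in K$ for all $\theta>0$. This is impossible, because $\ell(b)<0$.

\medskip
In particular,
\begin{equation}\label{mono}
\dim M_s\le\dim M_{s'}\quad\text{whenever }\ell(s)>\ell(s').
\end{equation}

{\bf Claim 3.} \emph{The form $\ell$ is bounded above on the support of $M$.}

{\bf Proof.} Take $a\in K\cap\Gamma$, and $b\in\Gamma$ with $\ell(b)<0$ and $\omega(a,b)\ne0$. Since $\dim M_0<\infty$, there is $j\ge1$ such that $\hh_{b+ka}M_0=0$ for all $k\ge j$. For $u\in M_{ja}$ and $i\ge1$ we get
\[
j\omega(a,b)\,\hh_{b+(i-1)ja}u=[\hh_{b+ija},\hh_{-ja}]u=-\hh_{-ja}\hh_{b+ija}u .
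\]
As $\hh_{b+ija}u=0$ for large $i$, descending induction gives $\hh_bu=0$. So $M_{ja}=0$ by Claim 2, and we apply \eqref{mono}.

\medskip
{\bf Claim 4.} \emph{The group $\ell(\Gamma)$ is discrete.}

{\bf Proof.} Suppose that it is dense, and let $0\ne v\in M_s$. By \eqref{mono} there is $d$ such that $\dim M_{s'}\le d$ whenever $\ell(s')\ge\ell(s)-2$. Choose $a\in\Gamma$ with $0<\ell(a)<1/(2d)$. By Claim 3, $\hh_a$ is locally nilpotent. It commutes with $\hh_{-a}$, so $\hh_{-a}\hh_a$ is nilpotent on every weight space. Since $\hh_{-a}$ is injective,
\[
\hh_a^dM_{s'}=0\quad\text{whenever }\ell(s')\ge\ell(s)-2 .
\]
Choose $b\in\Gamma$ with $\omega(a,b)\ne0$. After adding a multiple of $a$ we may assume that $-1<\ell(b)<0$. Apply \eqref{ad} with $r=b$ and $j=2d$ to $v$. For $i\le d$ we have $\hh_a^{2d-i}v=0$. For $i>d$ the vector $\hh_{b-2da}\hh_a^{2d-i}v$ lies in $M_{s+b-ia}$, so it is killed by $\hh_a^i$. Hence $\hh_bv=0$, contrary to Claim 2.

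\medskip
After rescaling we have $\ell(\Gamma)=\Z$, and so $\ell=\omega(e,\cdot)$ for a primitive $e$. Let $X$ be the sum of the nonzero $M_s$ with $\ell(s)$ maximal. By the PBW theorem, $X$ is an irreducible $\mathfrak H_e^0$-module and $M\cong L_e(X)$. If $X$ were trivial, then $L_e(X)$ would be one-dimensional. The last assertion of the theorem follows from \eqref{mono}. \qed

\section{Proof of Theorem \ref{thmB}}

We treat both parts together. If $M$ is cuspidal, put $\Lambda=\Gamma$ and $X=M$. Otherwise put $\Lambda=\Gamma_e$, and shift the grading so that the top is $X=\bigoplus_{s\in\Lambda}M_s$. In either case there are integers $\nu(s)\ge1$, depending only on $s+\Lambda$, such that $\dim M_s\le\nu(s)$. Lemmas~\ref{string}--\ref{char} do not require $N\ge4$ in the second case.

We recall some facts about a vector-valued function on a lattice. It is a polynomial of degree $<m$ if and only if its differences of order $m$ vanish. In that case its values are spanned by its values on any box with $m$ points on each side. If these values lie in a subspace, then so do its coefficients and its values at complex points.

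\subsection{Eigenvectors of an abelian subalgebra}
Fix a primitive vector $a\in\Lambda$, and put $w(r)=\omega(a,r)$ and $x_k=\hh_{ka}$. The $x_k$ commute. For a coset $C$ of $\Z a$ in $\Gamma$ let $\oM_C=\prod_{s\in C}M_s$. Then $\oM=\bigoplus_C\oM_C$ is an $\Ha$-module.

An \emph{eigenvector} will mean a nonzero $v$ in some $\oM_C$ such that $x_kv=\phi(k)v$ for all $k\in\Z$. We call $\phi$ its \emph{character}.

\begin{lemma}\label{string}
For $C=s+\Z a$ and $k\ge1$ there is a monic polynomial $q$ of degree $k\nu(s)$ such that $q(x_kx_{-k})\oM_C=0$.
\end{lemma}
\begin{proof}
Let $s'\in C$ and $\mu\ne0$. The operator $x_k$ maps the generalized $\mu$-eigenspace of $x_kx_{-k}$ in $M_{s'}$ isomorphically onto the one in $M_{s'+ka}$. So the polynomial $z^{\nu(s)-\dim M_{s'}}\det(z-x_kx_{-k}|_{M_{s'}})$ depends only on $s'$ modulo $k\Z a$. Take the product over the $k$ classes.
\end{proof}

\begin{lemma}\label{exist}
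There is an eigenvector with $\phi(1)\ne0$.
\end{lemma}
\begin{proof}
Suppose first that $x_1x_{-1}$ is nilpotent on every weight space, so that $x_1^{\nu(s)}x_{-1}^{\nu(s)}M_s=0$. Then at least one of the two spaces
\[
M^\pm=\bigoplus_s\{u\in M_s:x_{\pm1}^{\nu(s)}u=0\}
\]
is nonzero. Let $u\in M^\pm\cap M_s$ and $w(r)\ne0$. Formula \eqref{ad} for $\pm a$, with $j=\nu(s)+\nu(s+r)$, shows that
\begin{equation}\label{swap}
\hh_ru\in x_{\pm1}^{\nu(s+r)}\bigoplus_{i\in\Z}M_{s+r+ia}\subset M^\mp .
\end{equation}
By Lemma~\ref{gen}, both $M^+$ and $M^-$ are therefore submodules, and one of them equals $M$. For that sign the middle term of \eqref{swap} is zero. So $\hh_rM=0$ whenever $w(r)\ne0$, and $M$ is trivial by Lemma~\ref{gen}, a contradiction.

Thus $x_1x_{-1}u=\mu u$ for some $\mu\ne0$ and $0\ne u\in M_s$. Consider the space
\[
\{v\in\oM_{s+\Z a}:x_1v=v,\ x_{-1}v=\mu v\}.
\]
It contains $\sum_{j\ge0}x_1^ju+\sum_{j>0}\mu^{-j}x_{-1}^ju$. It is finite-dimensional, because each of its elements is determined by its component in $M_s$. It is stable under all $x_k$, so it contains an eigenvector.
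\end{proof}

Let $R=\C[z^{\pm1}]$ and $\partial=z\frac d{dz}$. For $f=\sum_jf_jz^j$ write $\hh_r[f]=\sum_jf_j\hh_{r+ja}$. By \eqref{br},
\begin{equation}\label{loop}
\bigl[\hh_r[f],\hh_{r'}[g]\bigr]=\hh_{r+r'}\bigl[\omega(r,r')fg+w(r')(\partial f)g-w(r)f\,\partial g\bigr].
\end{equation}
For $\lambda\in\C^*$ put $\gamma_\lambda(k)=k\lambda^k$.

\begin{lemma}\label{char}
Let $v\in\oM_{s+\Z a}$ be an eigenvector with character $\phi\ne0$, and let $w(r)\ne0$.
\begin{enumerate}
\item The set $I_r=\{f\in R:\hh_r[f]v=0\}$ is a nonzero ideal. If $\phi(1)\ne0$, its codimension is at most $2\nu(s+r)$.
\item If $\lambda\in\C^*$ is a zero of $I_r$, then $\oM_{s+r+\Z a}$ contains an eigenvector with character $\phi+w(r)\gamma_\lambda$.
\item We have $k\phi(k)=\sum_{\lambda\in S(\phi)}p_\lambda(k)\lambda^k$, with nonzero polynomials $p_\lambda$ and a finite nonempty set $S(\phi)\subset\C^*$. Every $\lambda\in S(\phi)$ is a zero of $I_r$ or of $I_{-r}$.
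\end{enumerate}
\end{lemma}
\begin{proof}
Write $w=w(r)$. For all $k$ and $f$ we have
\begin{equation}\label{shift}
x_k\hh_r[f]v=\hh_r\bigl[(\phi(k)+kwz^k)f\bigr]v .
\end{equation}
Taking $k=\pm1$ shows that $I_r$ is an ideal. Choose $k\ge1$ such that $\phi(k)$ or $\phi(-k)$ is nonzero. Then
\[
g=(\phi(k)+kwz^k)(\phi(-k)-kwz^{-k})
\]
is not constant. Let $q$ be the polynomial of Lemma~\ref{string} for the coset $s+r+\Z a$. By \eqref{shift} we have $0\ne q(g)\in I_r$. When $k=1$, the exponents of $q(g)$ lie between $-\nu(s+r)$ and $\nu(s+r)$. This proves (1).

If $(z-\lambda)f$ generates $I_r$, then $\hh_r[f]v\ne0$. By \eqref{shift} it is the eigenvector required in (2).

Define a linear form $\psi$ on $R$ by $\psi(z^k)=k\phi(k)$, so that $\hh_0[\partial f]v=\psi(f)v$. By \eqref{loop},
\[
[\hh_r[f],\hh_{-r}[g]]=-w\,\hh_0[\partial(fg)].
\]
Hence $\psi$ vanishes on $I_rI_{-r}$. So the sequence $k\phi(k)$ satisfies a linear recurrence whose characteristic roots are the zeros of $I_rI_{-r}$. This gives (3).
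\end{proof}

The next lemma is the key point. If $S(\phi)$ had two elements, one could modify $\phi$ at each of them independently, and this would produce too many characters.

\begin{lemma}\label{one}
Assume that $w(\Lambda)\ne0$. Then $S(\phi)$ consists of a single point for every nonzero character $\phi$.
\end{lemma}
\begin{proof}
Suppose that $\phi$ occurs in $\oM_{s+\Z a}$ and that $\lambda\ne\mu$ belong to $S(\phi)$. Fix $b\in\Lambda$ with $w=w(b)\ne0$, and fix an integer $J\ge1$.

For each $1\le i_0\le J$, Lemma~\ref{char} with $r=i_0b$ gives $i\in\{\pm i_0\}$ such that $\phi+iw\gamma_\lambda$ occurs in $\oM_{s+ib+\Z a}$. Adding a multiple of $\gamma_\lambda$ does not change $p_\mu$. So this character is nonzero and $\mu\in S(\phi+iw\gamma_\lambda)$. We may therefore repeat the argument at $\mu$. We obtain $J^2$ distinct pairs $(i,j)$ with $|i|,|j|\le J$ such that
\[
\phi+iw\gamma_\lambda+jw\gamma_\mu\quad\text{occurs in}\quad\oM_{s+(i+j)b+\Z a}.
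\]
Fix $l=i+j$. The corresponding eigenvalue of $x_1x_{-1}$ is
\[
\bigl(\phi(1)+lw\mu+iw(\lambda-\mu)\bigr)\bigl(\phi(-1)-lw\mu^{-1}-iw(\lambda^{-1}-\mu^{-1})\bigr),
\]
a polynomial in $i$ of degree exactly two. Since $b\in\Lambda$, Lemma~\ref{string} allows at most $\nu(s)$ eigenvalues. So at most $2\nu(s)$ of our pairs have sum $l$. Hence $J^2\le2\nu(s)(4J+1)$, which is false for large $J$.
\end{proof}

\subsection{Quadratic identities}
From now on we assume the hypotheses of Theorem~\ref{thmB}, so $\omega$ is nonzero on $\Lambda$. The relations \eqref{br} and \eqref{loop} remain valid if $\hh_0$ acts by an arbitrary scalar $c$, because $\omega(r,-r)=0$. We use this freedom for the rest of the section. It will turn out that $c=0$.

Let $\B=A_N\otimes A_N$ and $\B_\Lambda=A_\Lambda\otimes A_\Lambda$. Define $\pi_c:\B\to\End M$ by $\pi_c(t^r\otimes t^{r'})=\hh_r\hh_{r'}$, with $\hh_0=c$. Then
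\begin{equation}\label{equiv}
[\hh_b,\pi_c(G)]=\pi_c(D_bG),
\end{equation}
where $D_b$ is the derivation of $\B$ which acts on each tensor factor by $t^r\mapsto\omega(b,r)t^{b+r}$. Put $y_a=t^{-a}\otimes t^a-1$. Multiplication by $y_a$ corresponds to taking the difference of $r\mapsto\hh_{s-r}\hh_r$ in the direction $a$.

\begin{lemma}\label{line}
Assume that $w(\Lambda)\ne0$. There is $c\in\C$ such that every $u\in M$ is killed by $\pi_c(y_a^m\B_\Lambda)$ for some $m$.
\end{lemma}
\begin{proof}
Let $v\in\oM_{s+\Z a}$ be an eigenvector with $\phi(1)\ne0$. Let $S(\phi)=\{\lambda\}$ and $\m=(z-\lambda)R$. The equality $\hh_r[\m^m]v=0$ means that $\lambda^{-j}\hh_{r+ja}v$ is a polynomial in $j$ of degree $<m$. We first show, for a suitable $c$, that this equality holds for every $r\in\Gamma$, with $m$ depending only on $r+\Lambda$.

\smallskip
{\bf Case I:} $w(r)\ne0$. If $I_r$ had a zero $\mu\ne\lambda$, then $\phi+w(r)\gamma_\mu$ would be a character with $S=\{\lambda,\mu\}$, contrary to Lemma~\ref{one}. Hence $\m^{2\nu(s+r)}\subset I_r$.

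\smallskip
{\bf Case II:} $w(r)=0$ and $r\notin\Z a$. Fix, independently of $r$, elements $b_0,\dots,b_{N-1}\in\Gamma$ such that $w(b_i)=1$ and the $b_i-b_0$, $i\ge1$, form a basis of $\Gamma_a$. Since $a$ is primitive, $r\notin\C a$. So $\omega(b_i,r)\ne\omega(b_0,r)$ for some $i$. By \eqref{loop},
\[
\bigl[\hh_{b_j}[f],\hh_{r-b_j}[g]\bigr]=\hh_r\bigl[\omega(b_j,r)fg-\partial(fg)\bigr].
\]
By Case I, the left side kills $v$ for all $j$ and all $f,g\in\m^m$, where $m$ depends only on $r+\Lambda$. Subtracting the equalities for $j=0$ and $j=i$ gives $\hh_r[\m^{2m}]v=0$.

\smallskip
{\bf Case III:} $r\in\Z a$. We have $k\phi(k)=p(k)\lambda^k$ with $p(0)=0$. Let $\hh_0$ act by $c=p'(0)$. Then $\lambda^{-k}\hh_{ka}v=(p(k)/k)v$ is a polynomial in $k$ on all of $\Z$.

\smallskip
Now let $\Sigma,\Sigma'$ be cosets of $\Lambda$. Since $\partial\m^{m+1}\subset\m^m$, formula \eqref{loop} shows that there is $m$ with
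\[
\hh_r[\m^m]\hh_{r'}v=\hh_r\hh_{r'}[\m^m]v=0\qquad\text{for all }r\in\Sigma,\ r'\in\Sigma'.
\]
Thus $\lambda^{-i-j}\hh_{r+ia}\hh_{r'+ja}v$ is a polynomial of degree $<m$ in each of $i$ and $j$. Setting $i=-j$, we get $\pi_c(y_a^{2m}\B_{\Sigma,\Sigma'})v=0$, where $\B_{\Sigma,\Sigma'}$ is the span of the $t^r\otimes t^{r'}$ with $r\in\Sigma$, $r'\in\Sigma'$. These operators are spanned by homogeneous ones, so they also kill each homogeneous component of $v$.

It follows that the graded subspace
\[
M'=\{u\in M:\text{for all }\Sigma,\Sigma'\text{ there is }m\text{ with }\pi_c(y_a^m\B_{\Sigma,\Sigma'})u=0\}
\]
is nonzero. It is a submodule by \eqref{equiv}, because
\[
D_b(y_a^{m+1}\B_{\Sigma,\Sigma'})\subset y_a^m(\B_{b+\Sigma,\Sigma'}+\B_{\Sigma,b+\Sigma'}).
\]
Hence $M'=M$.
\end{proof}

\begin{proposition}\label{poly}
There are $c\in\C$ and $m\ge1$ with the following property. If $\hh_0$ acts by $c$, then for every $s\in\Lambda$ the function $r\mapsto\hh_{s-r}\hh_r$ from $\Lambda$ to $\End X$ is a polynomial of degree $<m$.
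\end{proposition}
\begin{proof}
Choose a basis $\{a_i\}$ of $\Lambda$ with $\omega(a_i,\Lambda)\ne0$ for all $i$. For $\Lambda=\Gamma_e$ this is possible because the radical of $\omega$ on $\Lambda$ is $\Z e$ and $N\ge4$. Each $a_i$ is primitive in $\Gamma$, so Lemma~\ref{line} provides scalars $c_i$.

Take $u\in X$ and $0\ne s\in\Lambda$ with $\hh_su\ne0$, and put $g_i(r)=\pi_{c_i}(t^{s-r}\otimes t^r)u$ for $r\in\Lambda$. Let $\Delta_i$ be the difference operator in the direction $a_i$. For large $m$ we have $\Delta_i^mg_i=0$ for all $i$, and hence $\Delta_i^m\Delta_j^m(g_i-g_j)=0$. The function $g_i-g_j$ equals $(c_i-c_j)\hh_su$ at $r=0$ and $r=s$, and vanishes elsewhere. Difference operators are injective on finitely supported functions. So all the $c_i$ have the same value $c$.

The $y_{a_i}$ generate the kernel $\mathcal I$ of the multiplication map $\B_\Lambda\to A_\Lambda$. Hence $\pi_c(\mathcal I^m)u=0$ for large $m$. The ideal $\mathcal I$ and its powers are graded and stable under all $D_b$, $b\in\Lambda$. By \eqref{equiv}, the vectors of $X$ killed by $\pi_c(\mathcal I^m)$ form a nonzero submodule, which must be $X$. Thus all differences of order $m$ of $r\mapsto\hh_{s-r}\hh_r$ vanish on $X$.
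\end{proof}

\subsection{Reduction to jet modules}
We now apply the cover construction of \cite{BF}. In this subsection all indices lie in $\Lambda$. Give $A_\Lambda\otimes X$ the total grading, let $A_\Lambda$ act on the first factor, and set
\[
\hh_r(t^b\otimes u)=\omega(r,b)t^{r+b}\otimes u+t^b\otimes\hh_ru .
\]
This is a representation, and $[\hh_r,t^b]=\omega(r,b)t^{r+b}$ on it. The map $\ev:t^b\otimes u\mapsto\hh_bu$ is a graded homomorphism onto $X$. The subspace $\mathcal K=\{\zeta:\ev(A_\Lambda\zeta)=0\}$ is graded and stable under $A_\Lambda$ and all $\hh_r$. So $X$ is a quotient of
\[
\widehat X=(A_\Lambda\otimes X)/\mathcal K=A_\Lambda\otimes W,\qquad W=\widehat X_0 .
\]

\medskip
{\bf Claim 1.} \emph{The space $W$ is finite-dimensional, and $H(r)=t^{-r}\hh_r|_W$ is a polynomial in $r$.}

{\bf Proof.} Let $u\in M_s\subset X$. By Proposition~\ref{poly} and the definition of $\mathcal K$, the class of $t^{-s-r}\otimes\hh_ru$ in $W$ is a polynomial in $r$ of degree $<m$. These classes span $W$, because $X=\sum_r\hh_rX$. Fix a box $Q\subset\Lambda$ with $m$ points on each side. The values of the above polynomial are spanned by those with $r\in Q-s$. So $W$ is spanned by the images of the spaces $t^{-q}\otimes M_q$, $q\in Q$. The second assertion follows from
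\[
H(r)(t^{-s}\otimes u)=-\omega(r,s)t^{-s}\otimes u+t^{-s-r}\otimes\hh_ru .
\]

\medskip
For $v\in W$ we have $\hh_r(t^sv)=t^{r+s}(\omega(r,s)+H(r))v$. Therefore
\begin{equation}\label{jet}
[H(r),H(s)]=\omega(r,s)\bigl(H(r+s)-H(r)-H(s)\bigr),\qquad H(0)=c .
\end{equation}
Take a composition series $(W_j)$ of $W$ for the operators $H(r)$. Each $A_\Lambda W_j$ is a submodule of $\widehat X$. Let $j$ be minimal with $\ev(A_\Lambda W_j)\ne0$. Then $X$ is a quotient of $A_\Lambda\otimes V$, where $V=W_j/W_{j-1}$.

The following claim completes the proof of Theorem~\ref{thmB}. For $\Lambda=\Gamma$ it is essentially the description of irreducible jet modules in \cite{JL,T}.

\medskip
{\bf Claim 2.} \emph{We have $c=0$. On $V$ we have $H(r)=\omega(r,\alpha)+\rho(r)$ for some $\alpha\in\C^N$ and some irreducible action of $\spn_N$ (if $\Lambda=\Gamma$) or $\spn_{N-2}$ (if $\Lambda=\Gamma_e$).}

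{\bf Proof.} Write $H=\sum_jH_j$ on $V$, with $H_j$ homogeneous of degree $j$. Identity \eqref{jet} holds on $\Lambda_\C$, and we compare its parts of bidegree $(i,j)$ in $(r,s)$.

Bidegree $(1,1)$ gives $[H_1(r),H_1(s)]=-c\,\omega(r,s)$. Taking traces, we get $c=0$. Bidegree $(1,j)$ now gives $[H_1(r),H_j(s)]=0$ for all $j$. By Schur's lemma, $H_1(r)$ is a scalar, which we write as $\omega(r,\alpha)$.

For $i,j\ge2$ we get
\[
[H_i(r),H_j(s)]=\omega(r,s)\,G_{ij}(r,s),
\]
where $G_{ij}$ is the part of $H_{i+j-2}(r+s)$ of bidegree $(i-1,j-1)$. Let $\g_j$ be the span of the values of $H_j$. Since $\omega\ne0$ on $\Lambda$, density gives $G_{ij}(r,s)\in[\g_i,\g_j]$ for all $r,s$. Setting $s=r$ yields $[\g_i,\g_j]=\g_{i+j-2}$.

So $\g=\sum_{j\ge2}\g_j$ is a perfect Lie algebra which acts irreducibly and faithfully on $V$. Hence it is semisimple, and its nilpotent ideal $\sum_{j\ge3}\g_j$ is zero. By \eqref{sp} and \eqref{jet}, $\rho(r)\mapsto H_2(r)$ defines a homomorphism from the subalgebra $S^2\Lambda_\C\subset\spn_N$ onto $\g$. If $\Lambda=\Gamma$, we are done. If $\Lambda=\Gamma_e$, this homomorphism kills the nilpotent ideal $e\cdot\Lambda_\C$, and the quotient by that ideal is $\spn_{N-2}$. \qed

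\section{Irreducible quotients of Shen-Larsson modules}\label{s5}

The next proposition is known from \cite{FT,RP}, and both the operators $\rho(r)^2$ and the endomorphism $\Theta$ used below appear in \cite{RP}. We give a short proof, since its formulas also settle the isomorphism problem.

\begin{proposition}\label{quot}
Let $V$ be a finite-dimensional irreducible $\spn_N$-module. If $V\ncong V(\delta_k)$ for $0\le k\le n$, then $F^{\alpha,\beta}(V)$ is irreducible. Up to isomorphism, $F^{\alpha,\beta}(V(\delta_k))$ has exactly one nontrivial irreducible quotient. It is $E_k^{\alpha,\beta}$ for $k\ge1$ and $E_1^{\alpha,\beta}$ for $k=0$.
\end{proposition}
\begin{proof}
Write $p=s+\alpha$, $p'=s'+\alpha$ and $T(q',q)=\omega(q',q)+\rho(q'-q)\in\End V$. Then $\hh_{s'-s}$ acts from $V\otimes t^s$ to $V\otimes t^{s'}$ as $T(p',p)$. Let $P=\bigoplus_sP_s\otimes t^s$ be a submodule. By polynomiality,
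\begin{equation}\label{chain}
T(p',q_1)T(q_1,q_2)\cdots T(q_j,p)P_s\subset P_{s'}\qquad\text{for all }q_1,\dots,q_j\in\C^N .
\end{equation}
Every nonzero $\rho(r)$ is conjugate under $\mathrm{Sp}_N$ to a root vector of the long root $2\epsilon_1$. Let $\eta$ be the coroot of $2\epsilon_1$. We have $\rho(r)^2V=0$ for all $r$ exactly when the eigenvalues of $\eta$ on $V$ are at most $1$, that is, when $V\cong V(\delta_k)$ for some $0\le k\le n$.

\smallskip
{\bf Case I:} $V\ncong V(\delta_k)$ for all $k$. The span $\mathcal J\subset\End V$ of the $\rho(q)^2$ is nonzero and is normalized by $\spn_N$. So $\mathcal JV=V$, and $\mathcal J$ kills no nonzero vector. The part of $T(p',q)T(q,p)$ of degree four in $q$ is $\rho(q)^2$. Hence $\mathcal JP_s\subset\bigcap_{s'}P_{s'}$. If $P\ne0$, this intersection is nonzero. By \eqref{SL} it is stable under all $\rho(r)$, so it equals $V$.

\smallskip
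{\bf Case II:} $V=V(\delta_k)$ with $k\ge1$. If $\omega(q',q)\ne0$, then
\[
T(q',q)=\omega(q',q)\exp\bigl(\rho(q'-q)/\omega(q',q)\bigr).
\]
The exponential is the action of a symplectic transvection sending $q$ to $q'$. So $T(q',q)$ is invertible and $T(q',q)\rho(q)=\rho(q')T(q',q)$. The last equality holds for all $q,q'$ by continuity. Thus $\Theta(v\otimes t^s)=\rho(p)v\otimes t^s$ is an endomorphism, and its image $E_k^{\alpha,\beta}$ is nontrivial.

Suppose that $P\not\subset\Ker\Theta$, say $\rho(p)P_s\ne0$. Let $r\in\C^N$ satisfy $\omega(r,p)=0$. We have $T(p+\varepsilon r,p)=\varepsilon^2\rho(r)$ and $T(p,q)T(q,p)=-\omega(q,p)^2$. Therefore
\begin{equation}\label{stab}
T(p,q)T(q,p+\varepsilon r)T(p+\varepsilon r,p)=-\varepsilon^2\omega(q,p)^2\rho(r)+O(\varepsilon^3).
\end{equation}
By \eqref{chain}, $P_s$ is stable under these $\rho(r)$. They span the stabilizer $\spn_{N-2}\ltimes\mathfrak n$ of $p$ in $\spn_N$, where $\mathfrak n$ is a Heisenberg algebra.

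After conjugation we may assume that $\rho(p)$ is a root vector of $2\epsilon_1$. Then $\mathfrak n$ is the positive part of the grading of $\spn_N$ by $\eta$, and $V=V_{-1}\oplus V_0\oplus V_1$. The extreme components $V_{\pm1}$ are irreducible over $\spn_{N-2}$, and $\mathfrak nV=V_0\oplus V_1=\Ker\rho(p)$. Hence $P_s+\mathfrak nV=V$. Since $\mathfrak n$ acts nilpotently, $P_s=V$. Applying \eqref{chain} with $j=1$ and generic $q_1$, we get $P_{s'}=V$ whenever $p'\ne0$.

It follows that $\Theta P=E_k^{\alpha,\beta}$ and that $\Ha'$ kills $F^{\alpha,\beta}(V)/P$. So $E_k^{\alpha,\beta}$ is irreducible, and $\Ker\Theta$ is the only maximal submodule with a nontrivial quotient.

\smallskip
{\bf Case III:} $V=\C$. The map $t^s\mapsto p\otimes t^s$ is a homomorphism from $F^{\alpha,\beta}(\C)$ onto $E_1^{\alpha,\beta}$. Its kernel is killed by $\Ha'$, so it maps to zero in every nontrivial irreducible quotient.
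\end{proof}

\begin{proposition}\label{iso}
Two modules from {\rm(ii)} and {\rm(iii)} of the Main Theorem, with parameters $(\alpha,\beta)$ and $(\alpha',\beta')$, are isomorphic if and only if they belong to the same family, have isomorphic $V$ (respectively, the same $k$), and $\alpha'-\alpha=\beta'-\beta\in\Z^N$.
\end{proposition}
\begin{proof}
Shifting the exponent of $t$ proves that the conditions are sufficient. It also reduces the converse to the case $\beta=\beta'$. An isomorphism is then a family of maps $f_s$ between weight spaces. On the $s$-th weight space, $\hh_{-r}\hh_r$ acts by $\rho(r)^2-\omega(r,s+\alpha)^2$, and $\rho(r)$ is nilpotent. Comparing eigenvalues for all $r$ and $s$ gives $\alpha=\alpha'$.

The $f_s$ intertwine the operators in \eqref{chain}, so $f_{s'}\rho(q)^2=\rho(q)^2f_s$ for all $s,s',q$. This distinguishes (ii) from (iii). In (ii), the equality $\mathcal JV=V$ shows that $f_{s'}$ does not depend on $s'$. By \eqref{SL} it is then an isomorphism of $\spn_N$-modules. In (iii), take $s$ with $p\neq0$. By \eqref{stab}, $f_s$ is an isomorphism of $\spn_{N-2}$-modules. The module $\rho(p)V(\delta_k)=V_1$ has highest weight $\epsilon_2+\dots+\epsilon_k$, which determines $k$.
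\end{proof}

\section{Modules of highest weight type}

\subsection{The possible tops}
Part (c) of the following statement belongs to the known case $N=2$ \cite{LS,LTW}.

\begin{proposition}\label{top}
The modules {\rm(a)--(c)} are nontrivial and irreducible. The top $X$ in Theorem~\ref{thmA} is isomorphic to one of them.
\end{proposition}
\begin{proof}
{\bf Case I:} $N\ge4$. By Theorem~\ref{thmB} it is enough to show that (a) and (b) are the nontrivial irreducible quotients of the modules $F_e^{\alpha,\beta}(V)$. Put $\kappa=\omega(e,\alpha)$. On $F_e^{\alpha,\beta}(V)$ we have
\[
\hh_{r+ke}=t^{ke}(\hh_r+k\kappa t^r),\qquad r\in\Gamma_e,\ k\in\Z .
\]
If $\kappa\ne0$, a submodule is stable under $t^{\pm e}=\pm\kappa^{-1}\hh_{\pm e}$. It is then stable under all $t^r$, and hence under all $\rho(r)$. So $F_e^{\alpha,\beta}(V)$ is irreducible.

Let $\kappa=0$. Write $\Gamma_e=\Gamma'\oplus\Z e$, where $\Gamma'$ is isomorphic to $\Z^{N-2}$ with its standard symplectic form. Then $F_e^{\alpha,\beta}(V)=F'\otimes\C[t^{\pm e}]$, where $F'$ is a Shen-Larsson module of $V$ over $\mathfrak H_{N-2}$. Let $P$ be a maximal submodule with a nontrivial quotient. Since $\hh_rt^{\pm e}P=\hh_{r\pm e}P\subset P$ for all $r\in\Gamma_e$, we have $t^{\pm e}P\subset P$. So the quotient is $Y\otimes\C[t^{\pm e}]$, where $Y$ is a nontrivial irreducible quotient of $F'$.

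Conversely, each such module is irreducible. Indeed, the submodule generated by a nonzero weight vector $y\otimes t^{je}$ contains $\hh_ry\otimes\C[t^{\pm e}]$ for all $r\in\Gamma'$, and one of the $\hh_ry$ is nonzero. It remains to apply Proposition~\ref{quot} to $F'$.

\smallskip
{\bf Case II:} $N=2$. The $\hh_{ke}$ generate a commutative graded subalgebra of $\End X$. Since $X$ is irreducible, the nonzero homogeneous elements of this algebra are invertible in it, and those of degree zero are scalars. So the algebra and $X$ can both be identified with $\C[t^{\pm pe}]$ for some $p\ge1$. The element $\hh_{ke}$ acts by $\phi(k)t^{ke}$ for some $\phi\ne0$. For $a=e$, the vector $\sum_{j\in\Z}t^{jpe}\in\oM$ is an eigenvector with character $\phi$. By Lemma~\ref{char}(3), $k\phi(k)$ is exp-polynomial.

Conversely, a nonzero exp-polynomial function does not vanish on a half-line. So in (c) the support of $\phi$ generates $p\Z$ as a semigroup, and $X$ is irreducible.
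\end{proof}

\subsection{Finiteness of weight multiplicities}
The argument for finiteness below is that of Berman and Billig \cite{BB} and of Billig and Zhao \cite{BZ}.

\begin{proposition}\label{finite}
If $X$ is one of the modules {\rm(a)--(c)}, then $L_e(X)$ is a Harish-Chandra module which is not cuspidal. Its isomorphism class determines $e$ and the isomorphism class of $X$.
\end{proposition}
\begin{proof}
Call $\omega(e,r)$ the level of $r$, and fix $\sigma\in\Gamma$ of level $-k<0$. For $N\ge4$ we regard $X$ as a quotient of $F_e^{\alpha,\beta}(V)$; for $N=2$ we put $V=\C$. The space $L_e(X)_\sigma$ is spanned by the vectors
\[
u(\mathbf r)=\hh_{r_1}\cdots\hh_{r_i}(v\otimes t^{\sigma-r_1-\dots-r_i}),\qquad \mathbf r=(r_1,\dots,r_i).
\]
Here $v$ runs over a basis of $V$, and the $r$'s have negative levels with sum $-k$. (For $N=2$ we keep only those $\mathbf r$ for which the exponent of $t$ lies in $p\Z e$.) There are finitely many choices of $v$ and of the sequence of levels. We fix one.

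A vector of $L_e(X)_\sigma$ is zero if it is killed by all products $\hh_{b_1}\cdots\hh_{b_j}$ in which the $b$'s have positive levels with sum $k$. To compute $\hh_{b_1}\cdots\hh_{b_j}u(\mathbf r)$, move the factors of positive level to the right and those of negative level to the left. This procedure depends only on the levels. Each surviving term is a product of at most $2k$ structure constants and at most $k$ operators $\hh_s$, $s\in\Gamma_e$, applied to $v\otimes t^{\sigma-r_1-\dots-r_i}$. The index $s$, and each argument of a structure constant, is a sum of some of the $b$'s and $r$'s.

If $N\ge4$, then by \eqref{SL} the coordinates of the result are polynomials in $\mathbf r$ of degree at most $6k$. If $N=2$, each operator $\hh_{le}$ in such a term comes from a commutator
\[
[\hh_b,\hh_{le-b}]=-l\,\omega(e,b)\hh_{le},
\]
so $\phi$ enters only through the exp-polynomial function $l\phi(l)$. The translates of this function span a finite-dimensional space. In both cases, the coordinates of $\hh_{b_1}\cdots\hh_{b_j}u(\mathbf r)$ belong to a finite-dimensional space of functions of $\mathbf r$ which does not depend on the $b$'s. Hence the $u(\mathbf r)$ span a finite-dimensional space, and $\dim L_e(X)_\sigma<\infty$.

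By Theorem~\ref{thmB} and Proposition~\ref{quot}, the support of a nontrivial irreducible cuspidal module misses at most one point of $\Gamma$. So $L_e(X)$ is not cuspidal. By \eqref{mono}, its support contains all lattice points of a half-space. The form $\omega(e,\cdot)$ is bounded above on the support, so this half-space determines $e$. Then $X$ is recovered as the top.
\end{proof}

The Main Theorem now follows from Theorems~\ref{thmA} and~\ref{thmB} and Propositions~\ref{quot}, \ref{top} and~\ref{finite}.

\end{document}
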